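\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

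\begin{document}

\title[Rational Points on Weighted Complete Intersections]{Rational Points of Bounded Height on Complete Intersections in Weighted Projective Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the asymptotic formula predicted by the stacky Batyrev--Manin conjecture of Darda and Yasuda for smooth complete intersections in weighted projective stacks over $\QQ$ whose dimension is large in terms of the degrees. The weights are arbitrary with greatest common divisor one, and the height may come from any non-negative raising function. Twisted sectors can change both the power of $B$ and the power of $\log B$. We compute these exponents by a linear program and identify them with the invariants of the orbifold pseudo-effective cone.

The proof applies the circle method to an extension of the affine cone, whose additional variables record the primes at which a rational point meets a twisted sector. Examples include the orbifold anticanonical height.
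\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^{N-1}$ be a smooth complete intersection over $\QQ$ of degrees $d_1,\dots,d_R$. When $N$ is large in terms of the degrees, the circle method gives
\[
\#\{x\in X(\QQ): H(x)\le B\}=(C+o(1))\,B^{N-d_1-\dots-d_R},
\]
with $C>0$ if $X$ has points over every completion of $\QQ$. This is due to Birch \cite{Bi} for equal degrees and to Browning and Heath-Brown \cite{BHB} in general. It is a central case of Manin's conjecture, because it applies to every smooth member of a family and uses no group action.

Ellenberg, Satriano and Zureick-Brown \cite{ESZB} and Darda and Yasuda \cite{DY} have extended Manin's conjecture to stacks. In \cite{DY}, a height on a Deligne--Mumford stack depends on a line bundle and on a \emph{raising function}, which assigns a real number to each twisted sector. The predicted number of points outside a thin set is $CB^a(\log B)^{b-1}$, where $a$ and $b$ are read off from an orbifold version of the pseudo-effective cone.

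Birch's theorem does not carry over directly to weighted projective stacks. The variables range over intervals of very different lengths, and the part of an equation of highest ordinary degree may be highly singular. More seriously, a rational point need not be represented by a primitive vector, and its height does not control the size of its coordinates in the usual way. The points that meet twisted sectors at many primes can dominate the count. In that case the number of integer zeros in a box has the wrong order of magnitude.

Here we overcome both difficulties and prove the analogue of Birch's theorem for weighted projective stacks, with the exponents predicted in \cite{DY}.

\subsection{Summary and Main Results}
Let $w_1,\dots,w_N$ be positive integers with greatest common divisor $1$, and let
\[
X=[(W\setminus\{0\})/\mathbb G_m]\subset\PP(w_1,\dots,w_N)
\]
be a smooth complete intersection over $\QQ$ with affine cone $W$. We assume that its equations $F_1,\dots,F_R$ have no linear terms, and we denote their degrees by $d_1,\dots,d_R$. Put $d=\max d_r$ and $\iota=\sum w_i-\sum d_r$. Let $U\subset X$ be the complement of the coordinate hyperplanes.

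In large dimension, every big line bundle on $X$ is numerically a positive multiple of $\cO(1)$. It is therefore enough to consider heights attached to pairs $(\cO(1),c)$, where $c$ is a raising function.

\begin{theorem}[Lemma~\ref{lem:core}, Theorem~\ref{thm:count}, Proposition~\ref{prop:ab}]\label{thm:main}
Suppose that $N\ge 8R^2(32d)^d$. Let $c$ be any non-negative raising function on $X$, and let $H$ be any height attached to $(\cO(1),c)$. Then
\[
\#\{x\in U(\QQ):H(x)\le B\}=(C+o(1))\,B^{a}(\log B)^{b-1},
\]
where $a$ and $b$ are the Darda--Yasuda invariants of $(\cO(1),c)$. The constant $C$ is positive if and only if $X$ has points over every completion of $\QQ$.
\end{theorem}

We compute $a$ and $b$ by an explicit linear program (Section~\ref{sec:polytope}). The exponent $a$ can exceed $\iota$, and $b$ can exceed $1$, although $X$ has Picard number one. Since $\omega_X^{-1}=\cO(\iota)$, the theorem contains the Manin conjecture for Fano stacks \cite[Conjecture 5.6]{DY} for these $X$.

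\begin{corollary}\label{cor:fano}
Let $X$ be as in Theorem~\ref{thm:main}, with $X(\QQ)\ne\emptyset$. Let $c\ge0$ satisfy $\age(\cY)+c(\cY)\ge1$ for every twisted sector $\cY$, and let $j_c$ be the number of twisted sectors for which equality holds. For every height $H$ attached to $(\omega_X^{-1},c)$ there is $C>0$ such that
\[
\#\{x\in U(\QQ):H(x)\le B\}\sim C\,B(\log B)^{j_c}.
\]
\end{corollary}

In this case we also express $C$ as a product of local integrals (Theorem~\ref{thm:constant}).

The proof starts by choosing a set $I$ of coordinates, called a \emph{core}, in which every weight occurs many times. A twisted sector either fixes all coordinates in $I$ or has very large age. For each sector of the first kind we adjoin a variable $y_\alpha$ to the affine cone. The resulting equations have the same leading part in the core variables, whatever the values of the other variables. We can therefore count their zeros uniformly by the circle method, and then sum over the other variables using linear programming duality. Sectors of the second kind enter only as congruence conditions, which we impose by a sieve.

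\subsection{Negative Raising Functions}
The most general conjecture of \cite{DY} allows $c$ to take negative values, provided the raised line bundle is big. Theorem~\ref{thm:count} covers all such $c$ that are negative only on sectors fixing the core. In particular, it applies to the orbifold anticanonical height when every sector fixes the core (Section~\ref{sec:anti}).

We do not treat negative values on the other sectors, nor number fields other than $\QQ$. Our exceptional set is closed, and we do not study its relation to the breaking thin maps of \cite{DY}. The bound on $N$ has not been optimized.

\subsection{Related Works}
Rational points on weighted projective stacks were counted by Deng \cite{De} and Darda \cite{Da}. Darda and Yasuda proved their conjecture for split toric stacks with the orbifold anticanonical height \cite{DYtoric}, and described the orbifold pseudo-effective cones of toric stacks \cite{DYcone}. Bongiorno \cite{Bo1,Bo2} studies the multi-height distribution on such stacks. Results in dimension one include those of Nasserden and Xiao \cite{NX} on a line with three stacky points and of Darda and Han \cite{DH} on modular curves.

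The closest analytic work is by Flores Galiote and Yeon \cite{FY}. They count the integer zeros in a box of one weighted form in many variables, with two coprime weights $w_1,w_2$ and degree $d>w_1w_2$, and deduce a Hasse principle. We need systems of forms with arbitrary weights, together with uniformity in lower order terms and in congruence conditions, so we prove the required estimate in Section~\ref{sec:count}. That argument uses Birch's method, differencing in separate blocks of variables as in Schindler \cite{Sch}, and induction on the degree as in \cite{BHB}. Sums over regions cut out by monomials are treated more generally by Pieropan and Schindler \cite{PS}.

The equations of our extended cone are the homogenized equations of Janda, Sultani and Zhou \cite[Section 3.2]{JSZ}, which were introduced to compute Gromov--Witten invariants. For toric stacks such extensions go back to Jiang \cite{Ji}; see \cite{Bo1} for an arithmetic version.

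\subsection*{Plan of the Paper}
Section~\ref{sec:prelim} recalls sectors, heights and the conjectural exponents. Section~\ref{sec:ext} introduces cores, the extended cone and the linear program. In Section~\ref{sec:count} we count integer points on the extended cone. In Section~\ref{sec:main} we pass to rational points, identify the exponents and compute the constant. Section~\ref{sec:examples} contains examples.

\subsection*{Conventions and Notation}
We write $\lambda\cdot x=(\lambda^{w_i}x_i)_i$ for the weighted action, and $\|x\|_v=\max_i|x_i|_v^{1/w_i}$ for a place $v$ of $\QQ$. Degrees of polynomials in the coordinates are weighted degrees unless stated otherwise. For a real vector $t$, the maximum norm is $|t|$ and the distance to the nearest integer vector is $\|t\|$. We put $e(t)=\exp(2\pi it)$ and $\NN=\{1,2,\dots\}$. A box is a product of bounded intervals. Implied constants may depend on $X$, on the height, and on any test function or bound $A$ that has been fixed.

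\section{Preliminaries}\label{sec:prelim}

This section states the definitions of \cite{DY} in coordinates.

\subsection{Weighted Complete Intersections}
We take $F_r\in\ZZ[x_1,\dots,x_N]$ and put $D=\sum d_r$. Smoothness of $X$ means that the Jacobian matrix of $F=(F_1,\dots,F_R)$ has rank $R$ at every nonzero geometric point of $W$. If a variable occurred in no equation, its axis would violate this condition. Since there are no linear terms, it follows that $w_i<d$ for all $i$.

We will always have $\dim X\ge3$. Then $W$ is geometrically irreducible, and $N^1(X)_\RR$ is spanned by $\cO(1)$, by the Lefschetz theorem \cite[Section 3.2]{Do}. Adjunction gives $\omega_X=\cO(-\iota)$. For a field $k\supset\QQ$, the set $X(k)$ of isomorphism classes of $k$-points is $(W(k)\setminus\{0\})/k^*$.

\subsection{Twisted Sectors and Heights}
For a rational number $\alpha\in[0,1)$, put
\[
\theta_{\alpha i}=\lceil\alpha w_i\rceil-\alpha w_i,
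\qquad
X_\alpha=X\cap\{x_i=0\text{ whenever }\theta_{\alpha i}>0\}.
\]
The cyclotomic inertia stack of $X$ is $\bigsqcup_\alpha X_\alpha$. Its connected components are the \emph{sectors}, and those with $\alpha\ne0$ are \emph{twisted}. If $\alpha\neq0$, then some $\theta_{\alpha i}$ is positive, since the weights have no common factor.

For $x\in W(\QQ_p)\setminus\{0\}$, put
\[
\mu_p(x)=\min_i\frac{\ord_p(x_i)}{w_i},\qquad\text{so that }\|x\|_p=p^{-\mu_p(x)}.
\]
For almost all $p$, the point $x$ has a \emph{residue}. This is a component of $X_\alpha$, where $\alpha$ is the fractional part of $\mu_p(x)$. With this labelling, a component $\cY$ of $X_\alpha$ has
\begin{equation}\label{eq:age}
\age(\cY)=\sum_i\theta_{\alpha i}-\sum_r(\lceil\alpha d_r\rceil-\alpha d_r).
\end{equation}

A \emph{raising function} is a real function $c$ on the set of sectors that vanishes on $X_0$. A \emph{height} attached to $(\cO(1),c)$ is a product $H=\prod_vH_v$ of continuous functions $H_v\colon W(\QQ_v)\setminus\{0\}\to\RR_{>0}$ such that $H_v(\lambda\cdot x)=|\lambda|_vH_v(x)$ and
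\begin{equation}\label{eq:height}
H_p(x)=p^{-\mu_p(x)+c(\text{residue of }x)}\qquad\text{for all }p>p_0,
\end{equation}
for some $p_0$. This includes all choices of adelic metric and raising datum in \cite[Section 4]{DY}.

\subsection{The Conjectural Exponents}\label{sec:conj}
Let $\mathcal C$ be a smooth projective curve over $\overline\QQ$. A point $x$ of $X$ over its function field extends uniquely to a representable map from a root stack of $\mathcal C$, called a \emph{stacky curve} on $X$. Define $\mu_p(x)$ as above for closed points $p\in\mathcal C$. The stacky points are those with $\mu_p(x)\notin\ZZ$, and the degree of $\cO(1)$ is
\begin{equation}\label{eq:degree}
\delta=-\sum_p\mu_p(x).
\end{equation}
The \emph{class} of the curve is $(\delta,t)$, where $t_\cY$ is the number of points with residue in the twisted sector $\cY$.

Let $\Mov$ be the closed convex cone spanned by the classes of general members of families of stacky curves that dominate $X$. The \emph{orbifold pseudo-effective cone} $\Eff$ is its dual. The raised line bundle and the orbifold canonical class are the linear forms
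\[
L_c(\delta,t)=\delta+\sum_\cY c(\cY)t_\cY,
\qquad
K_{\rm orb}(\delta,t)=-\iota\delta+\sum_\cY(\age(\cY)-1)t_\cY.
\]
The pair $(\cO(1),c)$ is \emph{big} if $L_c$ lies in the interior of $\Eff$. Its \emph{Darda--Yasuda invariants} are the least $a$ such that $aL_c+K_{\rm orb}\in\Eff$, and the codimension $b$ of the smallest face of $\Eff$ containing this class \cite[Sections 8 and 9]{DY}.

\section{The Extended Cone}\label{sec:ext}

In this section we parametrize $U(\QQ)$ by integer points of an affine scheme on which the height has a simple form. We fix the constants
\[
C_0=R(4d)^d,\qquad K=4RC_0,\qquad M=2d^2K.
\]

\subsection{Cores}
A \emph{block} is the set of all indices of a given weight.

\begin{definition}
A core is a union $I$ of blocks, each with at least $M$ elements, whose complement $J$ satisfies $\#I\ge\#J+R+8^dK$.
\end{definition}

\begin{lemma}\label{lem:core}
If $N\ge8R^2(32d)^d$, then $X$ has a core.
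\end{lemma}
\begin{proof}
The hypothesis says that $N\ge2\cdot8^dK$. Let $I$ be the union of all blocks with at least $M$ elements. Then $\#J<dM$, so $\#I-\#J>(2\cdot8^d-4d^3)K\ge8^dK+R$.
\end{proof}

From now on we fix a core, and we make no further assumption on $N$. Put
\[
n=\#I,\qquad\kappa=\sum_{i\in I}w_i-D>0,\qquad G_r(x_I)=F_r(x_I,0).
\]

\begin{lemma}\label{lem:rank}
If $G'$ is a nontrivial linear combination of those $G_r$ that have a given degree, then $\{\nabla G'=0\}$ has codimension greater than $8^dK$ in $\Aff^n$.
\end{lemma}
\begin{proof}
Let $F'$ be the same combination of the $F_r$. It can replace one of the equations of $W$. Intersect the weighted cone $\{\nabla G'=0\}\times\{0\}$ with the other $R-1$ equations and with $\partial F'/\partial x_j=0$ for $j\in J$. All these equations vanish at the origin. On the intersection $\nabla F'=0$, and hence $F'=0$ by Euler's identity. By smoothness, the intersection is the origin. Thus $\dim\{\nabla G'=0\}\le\#J+R-1$.
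\end{proof}

Let $g$ be the greatest common divisor of the weights in $I$, and put
\[
\cA=\{1/g,\dots,(g-1)/g\}.
\]
Since $G_r\ne0$, each $d_r$ is divisible by $g$. For $\alpha\in\cA$, the stack $X_\alpha$ is cut out by $R$ equations in at least $n\ge R+2$ variables, so it is nonempty and connected. It is thus a single sector, of age $\sum_{j\in J}\theta_{\alpha j}$. We write $c_\alpha=c(X_\alpha)$.

We call the remaining twisted sectors \emph{large}. If $\gamma\in(0,1)\setminus\cA$ has denominator at most $d$, then $\theta_{\gamma i}\ge1/d$ on a whole block of $I$. Hence
\begin{equation}\label{eq:large}
\sum_{i\in I}\theta_{\gamma i}\ge M/d=2dK.
\end{equation}
By \eqref{eq:age}, every large sector has age greater than $1$.

\subsection{Parametrization of Rational Points}
Introduce variables $u_1,\dots,u_N$ and $y_\alpha$ for $\alpha\in\cA$, and set
\[
x_i=u_i\prod_\alpha y_\alpha^{\lceil\alpha w_i\rceil},
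\qquad
\xi_i=u_i\prod_\alpha y_\alpha^{\theta_{\alpha i}},
\qquad
\tilde F_r(u,y)=F_r(\xi)=F_r(x)\prod_\alpha y_\alpha^{-\alpha d_r}.
\]
The first expression for $\tilde F_r$ shows that the exponents of $y_\alpha$ are non-negative, and the second shows that they are integers. So $\tilde F_r$ is a polynomial. It is the homogenization of \cite[Section 3.2]{JSZ}, where our sector $\alpha$ is labelled $1-\alpha$. We call $\{\tilde F=0\}$ the \emph{extended cone}, and put
\[
\cW=\{(u,y)\in(\ZZ\setminus\{0\})^N\times\NN^{\cA}:\tilde F(u,y)=0\}.
\]
Note that $\xi_i=u_i$ for $i\in I$. As a polynomial in $u_I$, therefore, $\tilde F_r$ is $G_r$ plus terms of lower degree.

Let $\Omega_p\subset\ZZ_p^N\times\ZZ_p^{\cA}$ be the compact open set defined by
\[
\mu_p(x)<1,\qquad
\ord_p(y_\alpha)=\begin{cases}1&\text{if }\mu_p(x)=\alpha,\\0&\text{otherwise.}\end{cases}
\]
On the zeros of $\tilde F$ in $\Omega_p$, define $\tilde H_p(u,y)=H_p(x)\prod_\alpha|y_\alpha|_p^{c_\alpha-\alpha}$.

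\begin{lemma}\label{lem:param}
The points of $\cW$ that lie in $\Omega_p$ for every $p$ map two-to-one onto $U(\QQ)$, and on these points
\[
H(x)=H_\infty(\xi)\prod_\alpha y_\alpha^{c_\alpha}\prod_p\tilde H_p(u,y).
\]
For $p>p_0$, we have $\tilde H_p=1$ if $\mu_p(x)\in\cA\cup\{0\}$. If the residue is a large sector $\cY$, then $\tilde H_p=p^{-\mu_p(x)+c(\cY)}$.
\end{lemma}
\begin{proof}
A point of $U(\QQ)$ has a representative with $0\le\mu_p(x)<1$ for all $p$. It is unique up to the action of $-1$, which is free because some weight is odd. The conditions $\Omega_p$ force $y_\alpha$ to be the product of the primes with $\mu_p(x)=\alpha$. The $u_i$ are then integers. The formula for $H$ follows from $x=(\prod y_\alpha^\alpha)\cdot\xi$ and the product formula. The last assertions follow from \eqref{eq:height}.
\end{proof}

\subsection{The Linear Program}\label{sec:polytope}
Define
\[
\Delta=\Big\{t\in\RR_{\ge0}^{\cA}:\sum_\alpha(\theta_{\alpha j}+c_\alpha w_j)t_\alpha\le w_j\text{ for all }j\in J\Big\},
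\qquad
\lambda_\alpha=1-\age(X_\alpha)-\iota c_\alpha.
\]

\begin{definition}
The raising function $c$ is moderate if it is non-negative on the large sectors and $\Delta$ is bounded.
\end{definition}

Every $c\ge0$ is moderate. We assume from now on that $c$ is moderate. Let $\fF$ be the face of $\Delta$ on which $\sum\lambda_\alpha t_\alpha$ is maximal, and put
\begin{equation}\label{eq:ab}
a=\iota+\max_{t\in\Delta}\sum_\alpha\lambda_\alpha t_\alpha,
\qquad b=1+\dim\fF,
\qquad\Psi(B)=B^a(\log B)^{b-1}.
\end{equation}
Proposition~\ref{prop:ab} will show that these are the invariants of Section~\ref{sec:conj}.

We also need the dual program. Let $\tilde J=J\sqcup\cA$, and define $E\colon\RR^{\tilde J}\to\RR^J$ by
\[
(Et)_j=t_j+\sum_\alpha(\theta_{\alpha j}+c_\alpha w_j)t_\alpha.
\]
Consider the maximum of $\sum_{j\in J}t_j+\sum_\alpha(1-\kappa c_\alpha)t_\alpha$ on the bounded polytope $\{t\ge0,\ Et\le w_J\}$, where $w_J=(w_j)_{j\in J}$. At a maximum, $Et=w_J$. Eliminating the $t_j$ shows that the maximum is $a-\kappa$, and identifies the set where it is attained with $\fF$.

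The strict complementarity theorem \cite{GT} says that a linear program with finite optimum has a dual optimum whose slack vanishes exactly for the variables that are positive at some primal optimum. It gives $s\in\RR^J$ with $\langle s,w_J\rangle=a-\kappa$ such that
\[
\eta_j=s_j-1\quad(j\in J),\qquad
\eta_\alpha=\sum_{j\in J}s_j(\theta_{\alpha j}+c_\alpha w_j)-1+\kappa c_\alpha\quad(\alpha\in\cA)
\]
are non-negative. Let $\tilde J_0\subset\tilde J$ be the set where $\eta$ vanishes, and let $\tilde J_1$ be its complement. Then
\begin{equation}\label{eq:face}
\fF=\{t\in\RR_{\ge0}^{\tilde J_0}:Et=w_J\},
\end{equation}
and this set contains a point with all coordinates positive. Fix a Lebesgue measure on $V=E(\RR^{\tilde J_0})$. We measure the fibres of $\RR^{\tilde J_0}\to V$, including $\fF$, by the induced measure.

For $k\in\NN^{\tilde J}$, which will stand for $(|u_j|,y_\alpha)$, we put
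\begin{equation}\label{eq:Ptau}
P=B\prod_\alpha k_\alpha^{-c_\alpha},\qquad
\tau_j=P^{-w_j}k_j\prod_\alpha k_\alpha^{\theta_{\alpha j}}\quad(j\in J).
\end{equation}
Writing $\tau^s=\prod\tau_j^{s_j}$, we obtain directly from the definitions
\begin{equation}\label{eq:dual}
\log\tau=E\log k-w_J\log B,\qquad
P^\kappa=B^a\,\tau^s\prod_{j\in\tilde J}k_j^{-1-\eta_j}.
\end{equation}

\section{Counting on the Extended Cone}\label{sec:count}

We first count the solutions $u_I$ for fixed $(u_J,y)$, and then sum over $(u_J,y)$. In Sections~\ref{sec:weyl} and~\ref{sec:fibres} we write $u$ for $u_I$.

A system $f=(f_1,\dots,f_R)$ of polynomials in $u$ has \emph{leading part $G$} if $\deg(f_r-G_r)<d_r$ for all $r$. For $P\ge1$, put $f_r^P(u)=P^{-d_r}f_r(P\cdot u)$. We call $f$ a \emph{$(P,A)$-system} if it has leading part $G$ and integer coefficients, and the coefficients of $f^P$ are at most $A$ in absolute value.

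\subsection{Exponential Sums}\label{sec:weyl}
We need a Weyl estimate without logarithmic losses. The first step is a version of Davenport's shrinking lemma for rectangular matrices.

\begin{lemma}\label{lem:shrink}
For a real $m'\times m$ matrix $\Gamma$, put
\[
\rho(L,\varepsilon)=L^{-m}\#\{h\in\ZZ^m:|h|\le L,\ \|\Gamma h\|\le\varepsilon\}.
\]
If $1\le Q\le L$ and $0<\varepsilon\le Q/L$, then $\rho(Q,\varepsilon Q/L)\gg_{m,m'}\rho(L,\varepsilon)^2$.
\end{lemma}
\begin{proof}
Let $n(Z)$ count the points of norm at most $Z$ in the lattice
\[
\{(h/L,(\Gamma h-h')/\varepsilon):h\in\ZZ^m,\ h'\in\ZZ^{m'}\}.
\]
In terms of its successive minima $r_i$, we have $n(Z)\asymp\prod_i(1+Z/r_i)$, by \cite[Lemma 12.4]{Dav}. Hence $n(1)^2\ll n(Z)n(1/Z)$. Take $Z=Q/L$. Then $n(1)\ge L^m\rho(L,\varepsilon)$ and $n(Z)\ll Q^m\rho(Q,\varepsilon Z)$. Finally, $n(1/Z)\ll(L/Z)^m$ because $\varepsilon/Z\le1$.
\end{proof}

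\begin{lemma}\label{lem:one}
Let $\delta$ be one of the degrees $d_r$, and let $Q$ be sufficiently large. Let $t\in\NN$, $\Lambda\ge1$ and $P\ge Q\Lambda$, and put $L_v=P^v/\Lambda$. Suppose that
\[
\phi(u)=\sum_{d_r=\delta}\beta_rG_r(tu_1,\dots,tu_n)+(\text{real terms of degree less than }\delta)
\]
satisfies $|\sum_{u\in\fB}e(\phi(u))|\ge Q^{-2K}\prod_iL_{w_i}$ for some box $\fB$ whose $i$-th side has length at most $L_{w_i}$. Then there is a positive integer $q\le Q^{dR}$ such that
\[
\|qt^d\beta_r\|\le Q^{dR}(t\Lambda)^dP^{-\delta}\qquad\text{whenever }d_r=\delta.
\]
\end{lemma}
\begin{proof}
A \emph{type} is a sequence $\pi=(v_1\le\dots\le v_\ell)$ of weights occurring in $I$, with $\ell\ge2$ and sum $\delta$. Each monomial of a form $G_r$ of degree $\delta$ has a type, namely the list of weights of its factors. For vectors $h_1,\dots,h_\ell$ supported on the blocks of weights $v_1,\dots,v_\ell$, put
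\[
\Gamma_{r,\pi}(h_1,\dots,h_\ell)=\partial_{h_1}\cdots\partial_{h_\ell}G_r.
\]
This multilinear form has integer coefficients and depends only on the monomials of type $\pi$.

Fix $\pi$ and write $h=(h_1,\dots,h_{\ell-1})$. Differencing $\phi$ in these directions leaves a polynomial of degree at most $v_\ell$. The variables $u_i$ of weight $v_\ell$ occur in it linearly, with coefficients
\[
\phi_i(h)=t^\ell\sum_r\beta_r\Gamma_{r,\pi}(h,e_i),
\]
where $e_i$ is the $i$-th basis vector. Apply Weyl differencing $\ell-1$ times, sum the geometric series, and apply the Cauchy--Schwarz inequality once more. This gives
\[
Q^{-2^{\ell+1}K}\ll\mathop{\mathbb E}_{|h_j|\le L_{v_j}}\ \prod_{w_i=v_\ell}\min\big(1,(L_{v_\ell}\|\phi_i(h)\|)^{-2}\big),
\]
where $\mathbb E$ denotes the average over integer vectors.

Cut the torus into cubes of side $1/L_{v_\ell}$. The suprema of the product over these cubes have bounded sum. Since $(\phi_i(h))_i$ is linear in $h_1$, subtraction shows that the number of $h$ falling in any one cube is bounded by a constant times the number with all $\|\phi_i(h)\|\le1/L_{v_\ell}$. So the latter $h$ have density $\gg Q^{-2^{\ell+1}K}$.

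Now apply Lemma~\ref{lem:shrink} to $h_1,\dots,h_{\ell-1}$ in turn, averaging over the other vectors by Cauchy--Schwarz. Its hypothesis holds because $Q\le L_{v_j}\le L_{v_\ell}$. We obtain a set $\mathcal H_\pi$ of density $\gg Q^{-4^dK}$ among the $h$ with $|h|\le Q$, on which $\|\phi_i(h)\|\le Q^{\ell-1}\Lambda^\ell P^{-\delta}$.

Consider the integer vectors $\gamma=(\Gamma_{r,\pi}(h,e_i))_{d_r=\delta}$ for all types $\pi$, all $h\in\mathcal H_\pi$ and all $i$ of weight $v_\ell$. They satisfy
\[
|\gamma|\ll Q^{d-1},\qquad\|t^d\langle\beta,\gamma\rangle\|\le Q^{d-1}(t\Lambda)^dP^{-\delta}.
\]
If they span the whole space, Cramer's rule gives the conclusion, with $q$ the absolute value of a nonzero maximal minor.

Otherwise some nonzero vector is orthogonal to all of them. Let $G'$ be the corresponding combination of the $G_r$. Let $G'_\pi$ be its part of type $\pi$, and $\Gamma'_\pi$ the associated multilinear form. Let $Z_{\pi,j}$ be the variety of tuples $(h_m)_{m\ne j}$ for which $\Gamma'_\pi$ vanishes identically in $h_j$. Then $\mathcal H_\pi\subset Z_{\pi,\ell}$. On a variety of bounded degree and codimension $m$, the integer points of size at most $Q$ have density $O(Q^{-m})$. So $Z_{\pi,\ell}$ has codimension at most $4^dK$.

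The same bound holds for every $Z_{\pi,j}$, by the symmetry of geometric rank \cite{KMZ}. Indeed, fix the vectors other than $h_j$ and $h_\ell$. The fibres of $Z_{\pi,j}$ and $Z_{\pi,\ell}$ are the two kernels of one bilinear form, so they have equal codimension.

Now substitute for each $h_m$ the part of $u$ of weight $v_m$. Since $Z_{\pi,j}$ is a cone, its preimage also has codimension at most $4^dK$. This preimage is defined by $\partial G'_\pi/\partial u_i=0$ for all $i$ of weight $v_j$. The number of pairs $(\pi,v_j)$ is at most the number of compositions of $\delta$, which is less than $2^d$. Intersecting these cones shows that $\{\nabla G'=0\}$ has codimension at most $8^dK$. This contradicts Lemma~\ref{lem:rank}.
\end{proof}

Let $f$ be a $(P,A)$-system, $\fB\subset[-A,A]^n$ a box, and $u_0\bmod m$ a residue class. For $\beta\in\RR^R/\ZZ^R$, put
\[
S(\beta)=\sum_{\substack{u\in P\cdot\fB\\u\equiv u_0\bmod m}}e(\langle\beta,f(u)\rangle).
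\]
Let $\fM(Y)$ be the set of $\beta$ for which there are integers $1\le q\le Y$ and $a_r$ with $|\beta_r-a_r/q|\le YP^{-d_r}$ for all $r$.

\begin{proposition}\label{prop:weyl}
There is $Q_*$, depending only on $G$ and $A$, such that
\[
|S(\beta)|\le Q^{-K}m^{-n}P^{\kappa+D}
\qquad\text{whenever }Q\ge\max(m,Q_*)\text{ and }\beta\notin\fM(Q^{C_0}).
\]
\end{proposition}
\begin{proof}
Suppose that the inequality fails, and put $Y_\delta=Q^{R(4d)^{d+1-\delta}}$. We prove the following by descending induction on $\delta$: there is a multiple $q_0\le Y_\delta$ of $m$ such that, whenever $d_r\ge\delta$, we have $|\beta_r-a_r/q_0|\le Y_\delta P^{-d_r}$ for some integer $a_r$. For $\delta=d+1$ we take $q_0=m$. The case $\delta=2$ gives $\beta\in\fM(Q^{C_0})$.

Assume the statement for $\delta+1$, and write $Y=Y_{\delta+1}$, so that $Y_\delta=Y^{4d}$. If $P<Y^3$, or if no equation has degree $\delta$, the same $q_0$ works.

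Otherwise put $\Lambda=q_0Y$ and $L_v=P^v/\Lambda$. Split the sum into $O((\Lambda/m)^n)$ pieces, on each of which $u=u^*+q_0u'$ and $u'$ runs over a box with sides at most $L_{w_i}$. One piece contributes $\gg Q^{-K}\prod L_{w_i}$.

Let $d_r>\delta$. On this piece $e(a_rf_r/q_0)$ is constant. Each partial derivative of $(\beta_r-a_r/q_0)f_r$ in $u'$, of nonzero multi-order $(j_i)$, is $O(\prod L_{w_i}^{-j_i})$. Partial summation therefore removes all terms with $d_r>\delta$, at the cost of a constant factor and of passing to a smaller box.

Lemma~\ref{lem:one} now applies with $t=q_0$, because $Q\Lambda\le Y^3\le P$. It gives $q\le Y^d$ with $\|qq_0^d\beta_r\|\le Y^{4d}P^{-\delta}$ for $d_r=\delta$. Replacing $q_0$ by $qq_0^d$ completes the induction.
\end{proof}

\subsection{Counting in the Fibres}\label{sec:fibres}
Let $f$ have leading part $G$ and coefficients in $\RR$ or in $\hZ$. For a box $\fB$, or a compact open set $O\subset\ZZ_p^n$, define
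\begin{align*}
\sigma_\infty(f;\fB)&=\lim_{\varepsilon\to0}(2\varepsilon)^{-R}\vol\{u\in\fB:|f(u)|\le\varepsilon\},\\
\sigma_p(f;O)&=\lim_{l\to\infty}p^{lR}\vol\{u\in O:f(u)\equiv0\bmod p^l\}.
\end{align*}

\begin{lemma}\label{lem:local}
These limits exist. Both $\sigma_\infty(f;\fB)$ and $\prod_p\sigma_p(f;u_0+m\ZZ_p^n)$ depend continuously on the coefficients of $f$. Uniformly in $f$,
\[
\sigma_p(f;\ZZ_p^n)=1+O(p^{-2}),\qquad\sigma_p(f;p\ZZ_p^n)=O(p^{-2}).
\]
Moreover, $\{G_1=\dots=G_R=0\}$ has dimension $n-R$.
\end{lemma}
\begin{proof}
Let $f$ have integer coefficients, and let $\mathbf a/q$ have exact denominator $q$. If $Q^{C_0}<q$, then $\mathbf a/q\notin\fM(Q^{C_0})$ for large $P$. Letting $P\to\infty$ in Proposition~\ref{prop:weyl}, and using the trivial bound when $q\ll m^{C_0}$, we get
\begin{equation}\label{eq:Sq}
\int_{u_0+m\hZ^n}e(\langle\mathbf a,f(u)\rangle/q)\,du\ll m^{K-n}q^{-4R}.
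\end{equation}
This is uniform in $f$, since $f^P\to G$. It therefore also holds for coefficients in $\hZ$.

A real system $f$ is the limit, as $P\to\infty$, of rescaled integer systems obtained by rounding the coefficients of $P^{d_r}f_r(P^{-1}\cdot u)$. Applying the proposition to these at $(\beta_rP^{-d_r})_r$ gives
\begin{equation}\label{eq:Ib}
\int_\fB e(\langle\beta,f(u)\rangle)\,du\ll(1+|\beta|)^{-4R},
\end{equation}
uniformly for bounded $f$ and $\fB$.

The singular series is the sum of the left side of \eqref{eq:Sq} over $\mathbf a/q\in\QQ^R/\ZZ^R$. The singular integral is the integral of the left side of \eqref{eq:Ib} over $\RR^R$. Both converge absolutely and uniformly. By Fourier inversion they equal $\prod_p\sigma_p$ and $\sigma_\infty$. This proves existence and continuity. The two estimates follow from \eqref{eq:Sq} with $m=1$ and $m=p$.

The case $q=p$ and $m=1$ shows that $G$ has $p^{n-R}(1+O(p^{-2}))$ zeros modulo $p$. A geometric component of dimension greater than $n-R$ would give $\gg p^{n-R+1}$ zeros for infinitely many $p$, by the Lang--Weil estimate.
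\end{proof}

We regard $\sigma_\infty$ and $\sigma_p$ as measures supported on the zeros of $f$. By the implicit function theorem, they give positive mass to every neighbourhood of a nonsingular zero.

\begin{proposition}\label{prop:fibre}
Let $f$ be a $(P,A)$-system.
\begin{enumerate}
\item Fix $m$. As $P\to\infty$, uniformly in $f$ and in the box $\fB\subset[-A,A]^n$,
\[
\#\{u\in P\cdot\fB:u\equiv u_0\bmod m,\ f(u)=0\}
=\Big(\sigma_\infty(f^P;\fB)\prod_p\sigma_p(f;u_0+m\ZZ_p^n)+o(1)\Big)P^\kappa.
\]
\item Let $m_i$ be positive divisors of $m$. The number of zeros of $f$ with $0<|u_i|\le P^{w_i}$ and $m_i\mid u_i$ for all $i$ is $O(m^KP^\kappa/\prod m_i)$, uniformly in $m$ and the $m_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
The count in (1) is $\int S(\beta)\,d\beta$. The measure of $\fM(Y)$ is $O(Y^{2R+1}P^{-D})$. Since $K/C_0=4R$, Proposition~\ref{prop:weyl} and a dyadic decomposition give
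\begin{equation}\label{eq:minor}
\int_{\beta\notin\fM(Y)}|S(\beta)|\,d\beta\ll Y^{-1}m^{-n}P^\kappa
\qquad\text{for }Y\ge\max(m,Q_*)^{C_0}.
\end{equation}
For fixed $Y$ and large $P$, the arcs of $\fM(Y)$ around distinct rational points are disjoint. At the point $(a_r/q+\beta_rP^{-d_r})_r$ of such an arc, split the sum into classes modulo $qm$ and compare with an integral. This shows that $P^{-\kappa-D}S$ is the product of the integrals in \eqref{eq:Sq} for $f$ and \eqref{eq:Ib} for $f^P$, up to $O_{Y,m}(1/P)$. Letting $P\to\infty$ and then $Y\to\infty$ proves (1).

For (2), suppose first that $m\le P$. Then $S\ll m^{-n}P^{\kappa+D}$ trivially. Together with \eqref{eq:minor} for $Y\asymp m^{C_0}$, this shows that each class modulo $m$ contains $O(m^{K-n}P^\kappa)$ zeros. There are $m^n/\prod m_i$ classes to consider. If $m>P$, the total number of eligible vectors $u$ is $O(P^{\kappa+D}/\prod m_i)$, and $P^D\le m^K$.
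\end{proof}

\subsection{Summation over the Base}
We return to the notation \eqref{eq:Ptau}, and write $k=(k^0,k^1)$ according to $\tilde J=\tilde J_0\sqcup\tilde J_1$. For a continuous compactly supported function $\Theta$ on $\RR_{\ge0}^J\times\hZ^{\tilde J}$, put
\[
\varpi(\Theta)=\vol(\fF)\sum_{k^1\in\NN^{\tilde J_1}}\ \prod_{j\in\tilde J_1}k_j^{-1-\eta_j}
\int_{\hZ^{\tilde J_0}}\int_V\tau^s\,\Theta(\tau,k^0,k^1)\,dv\,dk^0.
\]
In this integral $\tau=\exp(E\log k^1+v)$, and $dk^0$ is the Haar probability measure.

\begin{lemma}\label{lem:base}
As $B\to\infty$,
\[
\sum_{k\in\NN^{\tilde J}}P^\kappa\Theta(\tau,k)=(\varpi(\Theta)+o(1))\Psi(B).
\]
For any $q\in\NN^{\tilde J}$, the sum of $P^\kappa$ over the $k$ with $|\tau|\le1$ and $q_j\mid k_j$ for all $j$ is $O(\Psi(B)/\prod q_j)$.
\end{lemma}
\begin{proof}
By uniform approximation, it suffices to treat $\Theta=\varphi(\tau)\chi(k)$ with $\chi$ periodic. Put $L=\log B$ and $\tilde\varphi(v)=e^{\langle s,v\rangle}\varphi(e^v)$. This function decays exponentially on $\RR^J$, because $s_j\ge1$. Since $\Delta$ is bounded, all $k_j$ that occur are at most $B^{O(1)}$. By \eqref{eq:dual}, the sum equals
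\[
B^a\sum_{k^1}\prod_{j\in\tilde J_1}k_j^{-1-\eta_j}
\sum_{k^0\le B^{O(1)}}\frac{\chi(k^0,k^1)}{\prod_{j\in\tilde J_0}k_j}\,
\tilde\varphi(E\log k^0+v_1-Lw_J),
\qquad v_1=E\log k^1.
\]

We claim that the inner sum is $O(L^{b-1})$, uniformly for all $v_1\in\RR^J$. Choose indices in $\tilde J_0$ whose basis vectors map to a basis of $V$. The measure $\sum_m m^{-1}\delta_{\log m}$ gives bounded mass to unit intervals, so the sum over the chosen variables is $O(1)$. By \eqref{eq:face} there are $b-1$ other variables, and each contributes $O(L)$. This proves the claim.

The second assertion follows, since substituting $k_j=q_jk_j'$ only shifts $v_1$ and extracts a factor $\prod q_j^{-1-\eta_j}$. For the first assertion, the same estimate allows us to fix $k^1$ and to assume that $\tilde\varphi$ has compact support.

The support of $t\mapsto\tilde\varphi(Et+v_1-Lw_J)$ in $\RR_{\ge0}^{\tilde J_0}$ meets $O(L^{b-1})$ unit cubes of the integer grid. No coordinate vanishes identically on $\fF$, so only $o(L^{b-1})$ of these cubes have a coordinate less than $\sqrt L$. On the other cubes the sum is a Riemann sum whose mesh tends to zero. Up to $o(L^{b-1})$, the inner sum is therefore $\int\chi(k^0,k^1)\,dk^0$ times
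\[
\int_{t\ge0}\tilde\varphi(Et+v_1-Lw_J)\,dt
=\int_V\tilde\varphi(v_1+v)\vol\{t\ge0:Et=Lw_J+v\}\,dv.
\]
The last volume is asymptotic to $L^{b-1}\vol(\fF)$, again because $\fF$ contains a point with positive coordinates.
\end{proof}

For a continuous compactly supported function $\Phi$ on $\RR^N\times\hZ^N\times\hZ^{\cA}$, put
\[
\cN(\Phi;B)=\sum_{(u,y)\in\cW}\Phi(P^{-1}\cdot\xi,u,y),\qquad P=B\prod_\alpha y_\alpha^{-c_\alpha}.
\]
For a sign vector $\epsilon\in\{\pm1\}^J$, let
\[
\Theta_\epsilon(\tau,k)=\int\Phi\big((\xi_I,\epsilon\tau),(u_I,\epsilon k_J),k_\cA\big)\,
d\sigma_\infty(\xi_I)\prod_pd\sigma_p(u_I).
\]
Here $\sigma_\infty$ belongs to the system $F(\,\cdot\,,\epsilon\tau)$, and $\sigma_p$ belongs to $\tilde F(\,\cdot\,,\epsilon k_J,k_\cA)$. Put $\nu(\Phi)=\sum_\epsilon\varpi(\Theta_\epsilon)$.

\begin{theorem}\label{thm:equi}
We have $\cN(\Phi;B)=(\nu(\Phi)+o(1))\Psi(B)$ as $B\to\infty$.
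\end{theorem}
\begin{proof}
Both $\cN$ and $\nu$ are positive linear functionals. By uniform approximation, it suffices to treat the product of a continuous compactly supported function of $(\xi_J,u_J,y)$, the indicator function of a box in $\xi_I$, and that of a residue class in $u_I$.

Fix $(u_J,y)$ with $\tau$ bounded, and let $f=\tilde F(\,\cdot\,,u_J,y)$. Then $f^P=F(\,\cdot\,,\epsilon\tau)$ has bounded coefficients. Moreover $P\to\infty$ with $B$, uniformly in $(u_J,y)$. This is clear if $\cA$ is empty. Otherwise, boundedness of $\tau$ gives $P\gg1$ and $y_\alpha\ll P^{O(1)}$, because some $\theta_{\alpha j}$ is positive. Hence $B\ll P^{O(1)}$.

By Proposition~\ref{prop:fibre}(1), the sum over $u_I$ is $(\Theta_\epsilon(\tau,k)+o(1))P^\kappa$. The same proposition for degenerate boxes shows that the zeros with some $u_i=0$ contribute $o(P^\kappa)$. The function $\Theta_\epsilon$ is continuous by Lemma~\ref{lem:local}, so Lemma~\ref{lem:base} finishes the proof.
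\end{proof}

\section{The Asymptotic Formula}\label{sec:main}

Theorem~\ref{thm:equi} allows conditions at finitely many primes. We now impose them at all primes, and then compare the result with the conjecture.

\subsection{Passage to Rational Points}
Extend $H_\infty$ to a continuous homogeneous function on $\RR^N$ that is positive away from the origin. Extend each $\tilde H_p$ to a positive continuous function on $\Omega_p$. Let $\psi\colon[0,\infty)\to[0,1]$ be continuous and compactly supported, with $\psi=1$ on $[0,1]$. Put
\[
\cN_\psi(B)=\sum_{x\in U(\QQ)}\psi(H(x)/B),\qquad
\Phi_T(\xi,u,y)=\psi\Big(H_\infty(\xi)\prod_{p\le T}\tilde H_p(u,y)\Big)\prod_{p\le T}\mathbf 1_{\Omega_p}(u,y).
\]

\begin{lemma}\label{lem:sieve}
We have $\displaystyle\lim_{T\to\infty}\limsup_{B\to\infty}|2\cN_\psi(B)-\cN(\Phi_T;B)|/\Psi(B)=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:param}, $2\cN_\psi(B)$ is the sum $\cN(\Phi_T;B)$ with $T=\infty$. Call a prime $p$ \emph{bad} for $(u,y)$ if $p\mid u_i$ for all $i\in I$, or if $p^2\mid\prod y_\alpha$. If $p>p_0$ is not bad, then $(u,y)\in\Omega_p$ and $\tilde H_p=1$. So for $T>p_0$ the two sums differ only at points having a bad prime greater than $T$.

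Let $z=(z_\gamma)$ be a tuple of positive integers indexed by the fractions $\gamma\in(0,1)\setminus\cA$ with denominator at most $d$. Put
\[
\bar z=\prod_\gamma z_\gamma,\qquad Z=\prod_\gamma z_\gamma^\gamma,\qquad m_i=\prod_\gamma z_\gamma^{\lceil\gamma w_i\rceil},
\]
and define
\[
\cW_z(B)=\{(u,y)\in\cW:\|\xi\|_\infty\le ZP,\ m_i\mid u_i\text{ for }1\le i\le N\}.
\]
For a point contributing to $\cN(\Phi_T;B)$, with $T\le\infty$, let $z_\gamma$ be the product of the primes $p\le T$ with $\mu_p(x)=\gamma$. Since $c\ge0$ on large sectors, Lemma~\ref{lem:param} gives $\prod_{p\le T}\tilde H_p\gg Z^{-1}$. Hence the point lies in $\cW_z(AB)$, with $A$ independent of $T$.

We now bound $\#\cW_z(B)$. For fixed $(u_J,y)$, apply Proposition~\ref{prop:fibre}(2) with $m=\bar z^{\,d}$ and with $ZP$ in place of $P$. By \eqref{eq:large}, the number of $u_I$ is
\[
\ll\bar z^{\,dK}(ZP)^\kappa\prod_{i\in I}m_i^{-1}
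\le\bar z^{\,dK}P^\kappa\prod_\gamma z_\gamma^{-\sum_{i\in I}\theta_{\gamma i}}
\le\bar z^{\,-2}P^\kappa.
\]
For $j\in J$, write $|u_j|=m_jk_j$, and put $k_\alpha=y_\alpha$. Since $m_j\ge Z^{w_j}$, this $k$ satisfies $|\tau|\le1$. Lemma~\ref{lem:base} gives $\#\cW_z(B)\ll\bar z^{\,-2}\Psi(B)$.

This bound is summable over $z$, so it suffices to treat each $z$ separately. For fixed $z$ we have $\cW_z(AB)\subset\cW_{\mathbf 1}(AZB)$, where $\mathbf 1=(1,\dots,1)$. By Proposition~\ref{prop:fibre}(2) and Lemma~\ref{lem:base}, the number of points of $\cW_{\mathbf 1}(B)$ for which $p$ is bad is $O((p^{K-n}+p^{-2})\Psi(B))$. The sum over $p>T$ is $O(\Psi(B)/T)$.
\end{proof}

\begin{theorem}\label{thm:count}
Suppose that $X$ has a core and that $c$ is moderate. Then
\[
\#\{x\in U(\QQ):H(x)\le B\}=(C+o(1))B^a(\log B)^{b-1},
\]
with $a$ and $b$ as in \eqref{eq:ab}. The constant $C$ is positive if and only if $X(\QQ_v)\ne\emptyset$ for every place $v$.
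\end{theorem}
\begin{proof}
By Theorem~\ref{thm:equi} and Lemma~\ref{lem:sieve}, the limit $C_\psi=\frac12\lim_T\nu(\Phi_T)$ exists and $\cN_\psi(B)/\Psi(B)\to C_\psi$. If $\psi$ is supported in $[0,1+\varepsilon]$, the desired count lies between $\cN_\psi(B/(1+\varepsilon))$ and $\cN_\psi(B)$. Letting $\varepsilon\to0$ gives the asymptotic formula.

Local solubility is clearly necessary for $C>0$. Assume it. We must bound $\nu(\Phi_T)$ from below independently of $T$.

By Lemma~\ref{lem:local}, the fibre of $W\to\Aff^J$ over the origin has dimension $\dim W-\#J$, so this map is dominant. Let $W^\circ\subset W$ be the open set where $\partial F/\partial x_I$ has rank $R$ and $x_j\ne0$ for $j\in J$. It is nonempty by generic smoothness. As $W\setminus\{0\}$ is smooth and irreducible, $W^\circ(\QQ_v)\ne\emptyset$ for all $v$.

Fix a large $T_0>p_0$. For each $p\le T_0$, choose $x^{(p)}\in W^\circ(\QQ_p)$ with $0\le\mu_p(x^{(p)})<1$. Let $y^*_\alpha$ be the product of those $p\le T_0$ with $\mu_p(x^{(p)})=\alpha$. Then $x^{(p)}$ comes from a point $(u^{(p)},y^*)\in\Omega_p$.

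The image of $W^\circ(\RR)$ in $\RR^J$ is open and stable under weighted dilation, so it contains arbitrarily large cubes. We can therefore choose $u_J^*\in(\ZZ\setminus\{0\})^J$ close to $u_J^{(p)}$ for all $p\le T_0$, with the corresponding $\xi_J^*$ in this image. The system $\tilde F(\,\cdot\,,u_J^*,y^*)$ then has a nonsingular real zero. For each $p\le T_0$, it also has a nonsingular $p$-adic zero giving a point of $\Omega_p$.

Let $k^*=(|u_j^*|,y_\alpha^*)$, and let $\epsilon$ be the sign vector of $u_J^*$. In $\nu(\Phi_T)$, keep only the term with this $\epsilon$ and with $k^1=(k^*)^1$. Restrict the integrals as follows.
\begin{itemize}
\item Take $v$ near $E\log(k^*)^0-w_J\log B_0\in V$, and take $\xi_I$ near the correspondingly rescaled real zero. Here $B_0$ is a large constant, so the real point is close to the origin.
\item For $p\le T_0$, take $k^0$ close to $(k^*)^0$ in the $p$-adic topology, and take $u_I$ near the chosen zero.
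\item For $p>T_0$, require that $p$ is not bad.
\end{itemize}
On this set $\Phi_T=1$ for all $T\ge T_0$, once $B_0$ is large. The first two conditions have positive measure because the zeros are nonsingular. By Lemma~\ref{lem:local}, the last contributes $\prod_{p>T_0}(1+O(p^{-2}))$, which is positive for large $T_0$. Thus $\nu(\Phi_T)\gg1$.
\end{proof}

\subsection{Identification of the Exponents}
For a component $\cY$ of $X_\alpha$, write $\theta_{\cY i}=\theta_{\alpha i}$. Define the rational polyhedral cone
\[
\Pi=\Big\{(\delta,t):t\ge0,\ \ w_i\delta\ge\sum_\cY\theta_{\cY i}t_\cY\text{ for }1\le i\le N\Big\}.
\]
Let $\Pi_\cA$ be its face on which $t_\cY=0$ for all large sectors. Every nonzero element of $\Pi$ has $\delta>0$.

\begin{lemma}\label{lem:mov}
We have $\Pi_\cA\subset\Mov\subset\Pi$.
\end{lemma}
\begin{proof}
No coordinate vanishes identically on $W$, since its ideal contains no element with a linear term. So on a general member of a dominating family, each $x_i$ is a nonzero rational function. By \eqref{eq:degree},
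\[
w_i\delta=\sum_p\big(\ord_p(x_i)-w_i\mu_p(x)\big).
\]
Each term is non-negative, and a point with residue $\cY$ contributes at least $\theta_{\cY i}$. Hence $\Mov\subset\Pi$.

Now let $(\delta,t)$ be a nonzero rational point of $\Pi_\cA$, scaled so that its entries are integers divisible by $g$. By Lemma~\ref{lem:local}, there are forms $G_{R+1},\dots,G_n$ in $u_I$ of degree $l=\operatorname{lcm}(w_i)$ such that $G_1,\dots,G_n$ have no nontrivial common zero. Choose general binary forms
\[
y_\alpha\text{ of degree }t_\alpha,\qquad
u_j\text{ of degree }w_j\delta-\sum_\alpha\theta_{\alpha j}t_\alpha\ \ (j\in J),\qquad
f_{R+1},\dots,f_n\text{ of degree }l\delta.
\]
In the total space of $\bigoplus_{i\in I}\cO_{\PP^1}(w_i\delta)$, consider the equations
\[
\tilde F_r(u_I,u_J,y)=0\quad(r\le R),\qquad G_r(u_I)=f_r\quad(r>R).
\]
Their leading parts in $u_I$ are $G_1,\dots,G_n$. They therefore define a curve that is finite and surjective over $\PP^1$. The vector $u_I$ vanishes nowhere on it, because the $f_r$ have no common zero.

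This curve is \'etale over the zeros of $y_\alpha$. To see this, let $W_\alpha$ be the cone over $X_\alpha$, and let $J_\alpha=\{j\in J:\theta_{\alpha j}=0\}$. Since $\alpha d_r\in\ZZ$, the derivatives $\partial F_r/\partial x_j$ with $\theta_{\alpha j}>0$ vanish on $W_\alpha$. So $W_\alpha\setminus\{0\}$ is cut out transversally in $\Aff^{I\cup J_\alpha}$. The fibre of our curve over a zero of $y_\alpha$ is a general fibre of the finite map
\[
(x_{J_\alpha},G_{R+1},\dots,G_n)\colon W_\alpha\longrightarrow\Aff^{J_\alpha}\times\Aff^{n-R}.
\]
By generic smoothness, the Jacobian matrix of our equations in $u_I$ is invertible along that fibre.

Take the normalization of an irreducible component, of degree $m$ over $\PP^1$. The sections $x_i=u_i\prod y_\alpha^{\lceil\alpha w_i\rceil}$ of the powers of $\cO(\delta+\sum\alpha t_\alpha)$ define a stacky curve on $X$. In local trivializations, $\mu_p=\alpha$ at the $mt_\alpha$ zeros of $y_\alpha$, and $\mu_p=0$ elsewhere. So the class of this curve is $m(\delta,t)$.

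As the binary forms vary, the values of $(\xi_J,f_{R+1},\dots,f_n)$ at a general point are dense in $\Aff^{N-R}$, and $W$ is irreducible and finite over this space. A component over the geometric generic point of the parameter space thus spreads out to a family dominating $X$. Hence $(\delta,t)\in\Mov$.
\end{proof}

\begin{proposition}\label{prop:ab}
Let $c$ be a raising function that is non-negative on the large sectors. Then $c$ is moderate if and only if $(\cO(1),c)$ is big. In that case, the numbers $a$ and $b$ in \eqref{eq:ab} are its Darda--Yasuda invariants.
\end{proposition}
\begin{proof}
For $t\in\RR_{\ge0}^\cA$, the point $(h-\sum c_\alpha t_\alpha,\,t)$ with $h=1$ lies in $\Pi_\cA$ exactly when $t\in\Delta$. With $h=0$, it lies in $\Pi_\cA$ exactly when $t$ is a recession direction of $\Delta$. Since $L_c(1,0)=1$, it follows that $\Delta$ is bounded if and only if $L_c>0$ on $\Pi_\cA\setminus\{0\}$.

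Setting the coordinates of the large sectors to zero maps $\Pi\setminus\{0\}$ to $\Pi_\cA\setminus\{0\}$ and does not increase $L_c$. So positivity of $L_c$ on these two sets is equivalent. By Lemma~\ref{lem:mov}, it is also equivalent to positivity on $\Mov\setminus\{0\}$, which is bigness.

Assume this, and let $\zeta=aL_c+K_{\rm orb}$ with $a$ as in \eqref{eq:ab}. On $\Pi_\cA\cap\{L_c=1\}\cong\Delta$, we have
\[
\zeta=a-\iota-\sum_\alpha\lambda_\alpha t_\alpha.
\]
This is non-negative and vanishes exactly on $\fF$. For a large sector $\cY$, the coefficient of $t_\cY$ in $\zeta$ is $ac(\cY)+\age(\cY)-1>0$. Thus $\zeta\ge0$ on $\Pi$, and its zero set in $\Pi$ is the cone $\mathfrak C\subset\Pi_\cA$ over $\fF$, which has dimension $b$.

Since $\mathfrak C\subset\Mov\subset\Pi$, the class $\zeta$ lies in $\Eff$, while $\zeta-\varepsilon L_c$ does not for any $\varepsilon>0$. This identifies $a$. Moreover, $\Eff\cap\,\mathfrak C^\perp$ is a face of $\Eff$ containing $\Pi^\vee\cap\mathfrak C^\perp$. By duality for polyhedral cones, the latter contains a neighbourhood of $\zeta$ in $\mathfrak C^\perp$. So $\Eff\cap\,\mathfrak C^\perp$ is the smallest face containing $\zeta$, and its codimension is $b$.
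\end{proof}

Together with Lemma~\ref{lem:core} and Theorem~\ref{thm:count}, this proves Theorem~\ref{thm:main}.

\subsection{The Leading Constant}
Suppose now that $\lambda_\alpha\le0$ for all $\alpha\in\cA$. Call $\alpha$ \emph{junior} if $\lambda_\alpha=0$. Then $a=\iota$, and $\fF$ is the intersection of $\Delta$ with the span of the junior coordinates. It has full dimension in that span, so $b-1$ is the number of junior $\alpha$.

A height attached to $(\omega_X^{-1},c)$ is the $\iota$-th power of one attached to $(\cO(1),c/\iota)$. Since large sectors have age greater than $1$, Corollary~\ref{cor:fano} follows.

Let $\omega_v$ be the measure on $W(\QQ_v)\setminus\{0\}$ defined by the Leray form $dx_1\cdots dx_N/dF_1\cdots dF_R$. It is multiplied by $|\lambda|_v^\iota$ under $x\mapsto\lambda\cdot x$.

\begin{theorem}\label{thm:constant}
If $c$ is moderate and all $\lambda_\alpha\le0$, the constant in Theorem~\ref{thm:count} is
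\[
C=\frac{\vol(\fF)}2\ \omega_\infty\{H_\infty\le1\}\ \prod_p\Big(1-\frac1p\Big)^{b-1}\int_{0\le\mu_p(x)<1}H_p(x)^{-\iota}\,d\omega_p(x),
\]
where $\vol(\fF)$ is the Lebesgue volume in the junior coordinates.
\end{theorem}
\begin{proof}
Here $J\subset\tilde J_0$, so $V=\RR^J$, $s_j=1$ and $\eta_\alpha=-\lambda_\alpha$. The standard measure on $V$ gives the stated normalization of $\vol(\fF)$, and $\tau^s\,dv=d\tau$.

By Fubini's theorem, $\nu$ is obtained as follows. We integrate $\xi$ against $\omega_\infty$, and $u$ against the Leray measures $\omega_{p,y}$ of $\tilde F(\,\cdot\,,y)$. We then integrate each $y_\alpha$ against Haar measure if $\alpha$ is junior, and against $\sum_m m^{\lambda_\alpha-1}\delta_m$ otherwise.

By homogeneity, the integral of $\Phi_T$ over $\xi$ is
\[
\int\psi(H_\infty)\,d\omega_\infty\cdot\prod_{p\le T}\mathbf 1_{\Omega_p}\tilde H_p^{-\iota}.
\]
If all $y_\alpha$ are $p$-adic units, the integral of $\mathbf 1_{\Omega_p}\tilde H_p^{-\iota}$ over $u$ equals the integral of $H_p^{-\iota}$ over $\mu_p(x)\in[0,1)\setminus\cA$. Suppose that $\ord_p(y_\alpha)=1$ and the other coordinates of $y$ are units. The substitution $u\mapsto x$ gives $d\omega_p=p^{-\alpha\iota-\age(X_\alpha)}d\omega_{p,y}$, so the integral is
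\[
p^{1-\lambda_\alpha}\int_{\mu_p(x)=\alpha}H_p^{-\iota}\,d\omega_p.
\]
Under the measure on $y$, the valuations at different primes are independent. The two cases above have local weights $(1-1/p)^{b-1}$ and $(1-1/p)^{b-1}p^{\lambda_\alpha-1}$. Summing them gives the stated factor at each $p\le T$. The primes $p>T$ contribute a factor tending to $1$, by Lemma~\ref{lem:local}. It remains to let $T\to\infty$ and then $\psi\to\mathbf 1_{[0,1]}$.
\end{proof}

\section{Examples}\label{sec:examples}

We now solve the linear program in three cases. An exponent on a weight denotes its multiplicity, and $X$ is assumed to have points over every completion of $\QQ$.

\subsection{$X_{3k}$ in $\PP(1,1,3^n)$}
Let $k\ge2$ and let $n$ be large. One such hypersurface is
\[
x_1^{3k}-x_2^{3k}+x_3^k+\dots+x_{n+2}^k=0.
\]
The coordinates of weight $3$ form a core. The twisted sectors are as follows.
\[
\begin{array}{c|c|c}
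\text{sector}&\theta_{\alpha1}=\theta_{\alpha2}&\age\\\hline
X_{1/3}&2/3&4/3\\
X_{2/3}&1/3&2/3
\end{array}
\]
For the displayed equation, the extended cone is
\[
y_{1/3}^{2k}\,y_{2/3}^{k}\,(u_1^{3k}-u_2^{3k})+u_3^k+\dots+u_{n+2}^k=0.
\]
For $c\ge0$, the polytope $\Delta$ is the triangle $(\frac23+c_{1/3})t_{1/3}+(\frac13+c_{2/3})t_{2/3}\le1$. Since $\lambda_{1/3}<0$, only $c_{2/3}$ affects the exponents. With $\iota=3n+2-3k$, the number of points is asymptotic to a positive multiple of
\[
\begin{cases}
B^{(\iota+1)/(1+3c_{2/3})}&\text{if }c_{2/3}<1/(3\iota),\\
B^\iota\log B&\text{if }c_{2/3}=1/(3\iota),\\
B^\iota&\text{if }c_{2/3}>1/(3\iota).
\end{cases}
\]
For $c=0$ we are counting by a Weil height on the coarse space. The exponent $\iota+1$ reflects its non-canonical singularities of type $\frac13(1,1)$.

\subsection{Complete Intersections in $\PP(w_1,\dots,w_m,g^n)$}\label{sec:anti}
Let $w_1,\dots,w_m$ be proper divisors of $g$ with no common factor, and let $n\ge m+R+8^dK$. The coordinates of weight $g$ form a core. There are $g-1$ twisted sectors, and none of them is large.

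The class $-K_{\rm orb}$ equals $\iota L_c$ for $c_\alpha=(1-\age(X_\alpha))/\iota$, which may be negative. Adding the inequalities that define $\Delta$ gives
\[
\sum_\alpha\frac{\kappa\age(X_\alpha)+w_1+\dots+w_m}{\iota}\,t_\alpha\le w_1+\dots+w_m.
\]
Hence $c$ is moderate, and every $\alpha$ is junior. The number of points of $U(\QQ)$ of orbifold anticanonical height at most $B$ is therefore asymptotic to
\[
C\,B(\log B)^{g-1},\qquad C>0.
\]
Each twisted sector contributes one logarithm, as it does for toric stacks \cite{DYtoric}.

\subsection{$X_{2k+1}$ in $\PP(1^n,2^n)$}
For $k\ge1$, a smooth hypersurface of this type is
\[
\sum_{i=1}^n\big(x_i^{2k+1}+x_ix_{n+i}^k\big)=0.
\]
Since the degree is odd, every such hypersurface contains the whole stacky locus $\PP(2^n)$. The equation thus vanishes on the variables with the longest range.

For large $n$, all coordinates together form a core, and $\cA$ is empty. The only twisted sector has age $(n-1)/2$ and is handled by the sieve. For every $c\ge0$, the number of points is asymptotic to $CB^{3n-2k-1}$. The raising function affects only the Euler product in Theorem~\ref{thm:constant}.

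\end{document}
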